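\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{K}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Uniserial differential representations of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Differential representations of $\SL_2$ need not be completely reducible. Minchenko and Ovchinnikov found the non-split extensions of two irreducible ones, that is, the uniserial representations of length two, for one derivation. We classify the uniserial representations of every length, for any number of commuting derivations and any base field of characteristic zero. The list contains sequences of composition factors of periods two and three, and it has continuous parameters even for one derivation. For one derivation, we also describe all differential representations of $\SL_2$ by a quiver with explicit cubic relations.
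\end{abstract}

\maketitle

\section{Introduction}
A linear differential algebraic group is a matrix group cut out by polynomial differential equations \cite{Cassidy}. The Galois groups of linear differential and difference equations with parameters are of this kind \cite{CaSi,HS}, and to compute them one needs to know their representations. This is a difficult question already for $\SL_2$. Minchenko and Ovchinnikov \cite[Section~4.3]{MO} determined the non-split extensions of two irreducible $\SL_2$-modules, assuming that the base field $\K$ has one derivation and a non-constant element. They embedded such an extension, or its dual, into $\K\{x,y\}$, and showed by an example that this can fail with three composition factors. Later, with Singer \cite{MOS}, they bounded the orders of the derivatives that occur in representations of semisimple groups, and pointed to a complete classification as the next goal.

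Our main result, Theorem~\ref{thm:main}, removes the restrictions on the length, on the number of derivations and on $\K$. It lists, up to isomorphism, all \emph{uniserial} differential representations of $\SL_2$, that is, those whose submodules form a chain. In length two, uniserial means non-split.

Let $V_a$ be the irreducible module of dimension $a+1$, and record a uniserial module by the indices $a$ of its composition factors. Up to reversal, the sequences with at least five terms that occur are the constant positive sequences, the progressions with difference $2$, the sequences
\[
(0,2,\dots,2),\qquad (0,2,\dots,2,0),\qquad (0,2,4,2,0),
\]
and the segments of the two periodic sequences
\[
2,0,2,0,2,0,\dots\qquad\text{and}\qquad 3,1,1,3,1,1,\dots
\]
In contrast to length two, the sequence does not always determine the module, even for one derivation. We give normal forms with independent parameters in all cases.

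Our approach is to regard a differential representation as a module over the current algebra $\mathfrak{sl}_2\otimes\K[[t_1,\dots,t_m]]$. The underlying use of jets is classical; see \cite{Buium}. Extensions of two irreducible modules over current algebras were computed by Kodera \cite{Kodera}, so the length two case of our theorem can also be read off from his work. For greater lengths, the closest earlier result is due to Cagliero and Szechtman \cite{CS}, who classified the uniserial modules over $\mathfrak{sl}_2\ltimes V_k$. For $k=2$, this is the case of one derivation and representations of order at most one. Only the progressions survive there in length greater than three. We follow their plan of first finding the admissible sequences and then the modules.

We study current algebra modules through their multiplicity spaces. Quivers of this origin appear in \cite{CG} for graded modules and in \cite{GLW} for the exterior current algebra of $\mathfrak{sl}_2$. For one derivation, we obtain a description of the \emph{whole} category $\Rep\SL_2$ in which all relations come from one formula involving the Casimir eigenvalues (Proposition~\ref{prop:cubic}). A list of all indecomposable objects is too much to ask for, because that problem is wild (Example~\ref{ex:wild}; compare \cite{Mak}). We do not treat groups of higher rank.

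Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:prep} reduces the problem to linear algebra. In Section~\ref{sec:main}, we construct the modules and prove the main result. We close with examples, two of which show what happens when uniseriality is dropped.

\section{Basic definitions}\label{sec:def}
Throughout, $\K$ is a field of characteristic zero with $m\ge1$ commuting derivations $\partial_1,\dots,\partial_m$, which are allowed to be zero. The coordinate ring of $G=\SL_2$ is the differential Hopf algebra
\[
\K\{G\}=\K\{c_{11},c_{12},c_{21},c_{22}\}/[\det-1],\qquad \det=c_{11}c_{22}-c_{12}c_{21},
\]
where $[\det-1]$ is the ideal generated by $\det-1$ and all its derivatives.

\begin{definition}
A \emph{differential representation} of $G$, or a \emph{$G$-module}, is a finite-dimensional $\K\{G\}$-comodule. These form the category $\Rep G$. The \emph{order} of a $G$-module is the least $k$ such that its matrix entries can be written with derivatives of order at most $k$.
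\end{definition}

Let $V_a\subset\K[x,y]$ be the space of forms of degree $a$. The $V_a$ are the irreducible $G$-modules (this is recalled in \cite{MO} and also follows from Proposition~\ref{prop:jets}).

\begin{definition}
A $G$-module $M$ is \emph{uniserial} if it has only one composition series $M=F^0\supset F^1\supset\dots\supset F^{l+1}=0$. If $F^i/F^{i+1}\cong V_{a_i}$, then $(a_0,\dots,a_l)$ is the \emph{type} of $M$.
\end{definition}

Since $V_a$ is self-dual, the dual of a uniserial module is uniserial of the reversed type. Let $R=\K[[t_1,\dots,t_m]]$, with maximal ideal $\m$. If $m=1$, we write $t$ for $t_1$. Let $\g=\mathfrak{sl}_2(\K)$, with its standard basis $e,h,f$.

\begin{definition}
An ideal $I\subset R$ is \emph{curvilinear of colength $n$} if $R/I\cong\K[t]/(t^n)$ as a $\K$-algebra.
\end{definition}

For $n\ge2$, after renumbering the variables, such an ideal has the form
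\[
\bigl(t_1^n,\ t_2-\gamma_2(t_1),\ \dots,\ t_m-\gamma_m(t_1)\bigr),
\]
where the $\gamma_j$ are polynomials of degree less than $n$ without constant term.

\section{Preparation}\label{sec:prep}
\subsection{Jets}
\begin{proposition}\label{prop:jets}
The category $\Rep G$ is equivalent to the category of finite-dimensional $\g\otimes R$-modules annihilated by $\g\otimes\m^{k+1}$ for some $k$. The least such $k$ is the order. Every irreducible module is annihilated by $\g\otimes\m$.
\end{proposition}
\begin{proof}
Let $J_k$ be the algebraic $\K$-group with $J_k(S)=\SL_2(S\otimes R/\m^{k+1})$. Its coordinate ring is generated by the coefficients of a matrix $c(t)$, subject to $\det c(t)=1$. In multi-index notation, substitute
\[
c(t)=\hat c:=\sum_i\frac{\partial^ic}{i!}\,t^i .
\]
By the Leibniz rule, the relations become $\partial^i(\det-1)=0$ for $|i|\le k$, and the comultiplication becomes that of $\K\{G\}$. Hence $\K\{G\}$ is the union of the Hopf algebras $\K[J_k]$, and a $G$-module of order at most $k$ is an algebraic representation of $J_k$.

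The group $J_k$ is the semidirect product of $\SL_2$ and a unipotent group with Lie algebra $\mathfrak n=\g\otimes\m/\m^{k+1}$. The nilpotent ideal $\mathfrak n$ equals $[\g,\mathfrak n]$, so it annihilates every irreducible finite-dimensional module over $\g\ltimes\mathfrak n$ \cite[\S5.3]{Bou}. It therefore acts nilpotently on every finite-dimensional module. As $\SL_2$ is simply connected, every such module integrates to $J_k$.
\end{proof}

Explicitly, a $\g\otimes R$-module $\rho$ corresponds to the differential representation
\begin{equation}\label{eq:exp}
g\mapsto\exp\bigl(\rho(\log(\hat g g^{-1}))\bigr)\,\rho_0(g),
\end{equation}
where $\rho_0$ is the algebraic representation of $\SL_2$ that integrates $\rho|_\g$. If $M$ is a module for one derivation of order at most $r$ and $\gamma\colon R\to\K[t]/(t^{r+1})$ is a surjection of $\K$-algebras, we write $\gamma^*M$ for the resulting module for $m$ derivations. It has the same submodules as $M$.

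\subsection{Multiplicity spaces}
Define $\g$-equivariant maps from $\g$ to the differential operators on $\K[x,y]$ by
\[
\begin{array}{c|ccc}
 & e&h&f\\ \hline
T_1& x^2&-2xy&-y^2\\
T_0& x\partial_y& x\partial_x-y\partial_y& y\partial_x\\
T_{-1}&\partial_y^2&2\partial_x\partial_y&-\partial_x^2
\end{array}
\]
Here $T_0$ is the action of $\g$. For $a,b\ge0$, write $a\sim b$ if $|a-b|\in\{0,2\}$ and $(a,b)\ne(0,0)$. In this case, let $T_{ba}(X)\colon V_a\to V_b$ be the restriction of $T_{(b-a)/2}(X)$; otherwise, let $T_{ba}=0$. By the Clebsch--Gordan formula, $T_{ba}$ spans $\Hom_\g(\g,\Hom(V_a,V_b))$. Set
\[
C_a=a(a+2),\qquad \kappa(a,b,c)=1-\tfrac18(C_a-2C_b+C_c).
\]
Then $\kappa(a,b,c)=\kappa(c,b,a)$, and
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa(b,b,b)&=1,&\kappa(b-2,b,b)&=\tfrac{b+2}2,&\kappa(b-2,b,b-2)&=b+1,\\
\kappa(b-2,b,b+2)&=0,&\kappa(b+2,b,b)&=-\tfrac b2,&\kappa(b+2,b,b+2)&=-b-1.
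\end{aligned}
\end{equation}

\begin{lemma}\label{lem:T}
Let $a\sim b\sim c$ and $\sigma=(c-a)/2$.
\begin{enumerate}
\item $T_{cb}(e)T_{ba}(e)=x^{2+\sigma}\partial_y^{2-\sigma}$. This is non-zero on $V_a$ if and only if $a+c\ge4$.
\item $T_{cb}(X)T_{ba}(Y)-T_{cb}(Y)T_{ba}(X)=\kappa(a,b,c)\,T_{ca}([X,Y])$ for $X,Y\in\g$.
\item $T_{ab}(e)T_{ba}(f)+T_{ab}(f)T_{ba}(e)+\frac12T_{ab}(h)T_{ba}(h)$ is a non-zero scalar $\tau(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $x$ and $\partial_y$ commute. Both sides of (2) are equivariant maps on $\Lambda^2\g\cong\g$, so it suffices to take $X=h$ and $Y=e$. The cases $\sigma=\pm2$ and $a=b=c$ are clear. In the other six cases, Euler's identity gives the following values of $T_j(h)T_i(e)-T_j(e)T_i(h)$ on $V_a$:
\[
\begin{array}{c|cccccc}
(i,j)&(1,0)&(0,1)&(-1,0)&(0,-1)&(1,-1)&(-1,1)\\ \hline
&(b+2)x^2&-bx^2&-b\partial_y^2&(b+2)\partial_y^2&2(b+1)x\partial_y&-2(b+1)x\partial_y
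\end{array}
\]
These agree with \eqref{eq:kappa}, as $[h,e]=2e$. The operator in (3) is $\g$-invariant. Applying it to $x^a$, we find $\tau(a,a)=C_a/2$, $\tau(a,a+2)=-(a+2)(a+3)$ and $\tau(a,a-2)=-a(a-1)$.
\end{proof}

As a $\g$-module, any $G$-module is $M=\bigoplus_aV_a\otimes N_a$. Put $N=\bigoplus_aN_a$. For $\varphi\in\m$, the element $X\otimes\varphi$ acts on $M$ as
\begin{equation}\label{eq:action}
\sum_{a\sim b}T_{ba}(X)\otimes\theta^\varphi_{ba},\qquad \theta^\varphi_{ba}\colon N_a\to N_b .
\end{equation}
Let $\theta^\varphi\in\End N$ have the blocks $\theta^\varphi_{ba}$ for $a\sim b$ and zero blocks elsewhere. Morphisms of $G$-modules correspond to graded linear maps that commute with all $\theta^\varphi$.

\begin{proposition}\label{prop:rel}
Let $\varphi\mapsto\theta^\varphi$ be linear and vanish on a power of $\m$. Then \eqref{eq:action} defines a $G$-module if and only if, for all $\varphi,\psi\in\m$,
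\begin{align}
2\theta^{\varphi\psi}_{ca}&=\sum_b\kappa(a,b,c)\bigl(\theta^\varphi_{cb}\theta^\psi_{ba}+\theta^\psi_{cb}\theta^\varphi_{ba}\bigr)&&\text{if }a\sim c,\label{R1}\\
0&=\sum_b\bigl(\theta^\varphi_{cb}\theta^\psi_{ba}-\theta^\psi_{cb}\theta^\varphi_{ba}\bigr)&&\text{if }a+c\ge4,\label{R2}\\
0&=\sum_{b\sim a}\tau(a,b)\bigl(\theta^\varphi_{ab}\theta^\psi_{ba}-\theta^\psi_{ab}\theta^\varphi_{ba}\bigr)&&\text{for all }a.\label{R3}
\end{align}
\end{proposition}
\begin{proof}
We must express that $[X\otimes\varphi,Y\otimes\psi]$ acts as $[X,Y]\otimes\varphi\psi$. By Lemma~\ref{lem:T}(2), the part of this condition that is skew-symmetric in $X,Y$ is \eqref{R1}. The symmetric part says that an equivariant map on $S^2\g\cong V_4\oplus V_0$ vanishes. Evaluating it on $e\otimes e$ and on the Casimir element gives \eqref{R2} and \eqref{R3}.
\end{proof}

\subsection{One derivation}
\begin{proposition}\label{prop:cubic}
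Let $m=1$. Then $M\mapsto(N,\theta^t)$ is an equivalence between $\Rep G$ and the category of pairs $(N,\theta)$, where $N=\bigoplus_{a\ge0}N_a$ is finite-dimensional, $\theta\in\End N$ has $\theta_{ba}=0$ unless $a\sim b$, all sufficiently long products of blocks of $\theta$ vanish, and
\begin{equation}\label{eq:cubic}
\sum_{b,c}(C_a-3C_b+3C_c-C_d)\,\theta_{dc}\theta_{cb}\theta_{ba}=0\qquad\text{whenever } a+d\ge4 .
\end{equation}
\end{proposition}
\begin{proof}
Put $\Theta(X)=\sum T_{ba}(X)\otimes\theta_{ba}$. The Lie algebra $\K f\oplus(\g\otimes t\K[t])$ is a maximal nilpotent subalgebra of the affine algebra of type $A_1^{(1)}$. By \cite[Theorems~7.4 and~9.11]{Kac}, it is presented by the generators $f$ and $e\otimes t$ and the two Serre relations
\[
(\ad f)^3(e\otimes t)=0,\qquad (\ad(e\otimes t))^3f=0 .
\]
The first holds for $\Theta(e)$ by equivariance. The second reads
\begin{equation}\label{eq:serre}
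[\Theta(e),[\Theta(e),\Theta(h)]]=0 .
\end{equation}
If it holds, we obtain an action of $\g\otimes t\K[t]$ in which $X\otimes t$ acts as $\Theta(X)$. This action is $\g$-equivariant, because $\g\otimes t$ generates $\g\otimes t\K[t]$. Thus $\Theta$ comes from a $\g\otimes\K[t]$-module, necessarily unique, if and only if \eqref{eq:serre} holds.

By Lemma~\ref{lem:T}(2), $[\Theta(e),\Theta(h)]=-2\sum\kappa(a,b,c)T_{ca}(e)\otimes\theta_{cb}\theta_{ba}$. Put $\sigma=(d-a)/2$. By Lemma~\ref{lem:T}(1), for $|\sigma|\le2$ the block of \eqref{eq:serre} from $a$ to $d$ is
\[
-2\,x^{2+\sigma}\partial_y^{2-\sigma}\otimes\sum_{b,c}\bigl(\kappa(a,b,c)-\kappa(b,c,d)\bigr)\theta_{dc}\theta_{cb}\theta_{ba}.
\]
The first factor is non-zero on $V_a$ exactly when $a+d\ge4$, and
\[
8\bigl(\kappa(b,c,d)-\kappa(a,b,c)\bigr)=C_a-3C_b+3C_c-C_d .
\]
For $|\sigma|=3$, both this block and the left-hand side of \eqref{eq:cubic} vanish identically. So \eqref{eq:serre} is equivalent to \eqref{eq:cubic}.

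Finally, if all products of $k$ blocks vanish, then $\g\otimes t^k\K[t]$ acts as zero. Conversely, in a $G$-module, $\theta$ lowers a composition series by Proposition~\ref{prop:jets}, so long products vanish.
\end{proof}

\subsection{Adapted bases}\label{sec:bases}
Choose a composition series of a $G$-module and a basis $v_i\in N_{a_i}$, $0\le i\le l$, of $N$ such that $v_i,\dots,v_l$ span the subspace corresponding to $F^i$. We denote this subspace by $F^i$ as well. Then $\theta^\varphi F^i\subset F^{i+1}$.

The module is uniserial if and only if, for each $i<l$, the coefficient of $v_{i+1}$ in $\theta^\varphi v_i$ is non-zero for some $\varphi$. Indeed, if this holds, any homogeneous vector of $F^i\setminus F^{i+1}$ generates $F^i$. If it fails for some $i$, then $\K v_i+F^{i+2}$ is a submodule.

Suppose that the module is uniserial. Then $a_i\sim a_{i+1}$ for all $i$. By \eqref{R1}, the coefficients above depend only on $\varphi$ modulo $\m^2$. Since $\K$ is infinite, there is a linear form $t\in\m$ for which none of them vanishes. The restriction to $\g\otimes\K[[t]]$ is then uniserial of the same type. With $\theta=\theta^t$, we can and will choose the basis so that
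\begin{equation}\label{eq:basis}
v_{i+1}=\theta_{a_{i+1}a_i}v_i\qquad(0\le i<l).
\end{equation}
Such a basis is determined by $v_0$. (Bases along a path are a standard tool for uniserial modules over path algebras; see \cite{HZ}.)

\section{Uniserial differential representations of $\SL_2$}\label{sec:main}
\subsection{Normal forms}\label{sec:forms}
We first describe modules for one derivation as pairs $(N,\theta)$. Let $A=\K[w]$, and let $\alpha=\sum\alpha_kw^k$ and $\beta=\sum\beta_kw^k$ belong to $wA$. Define two free $A$-modules with $A$-linear operators $\theta$.
\begin{itemize}
\item $\cD(\alpha)$ has $N_2=Ap$, $N_0=Aq$, and
\[
\theta p=q+\alpha p,\qquad \theta q=wp .
\]
\item $\cE(\alpha,\beta)$ has $N_3=Ap$, $N_1=Aq\oplus As$, and
\[
\theta p=q+\alpha p,\qquad\theta q=s+\beta p,\qquad\theta s=wp+2\alpha s-(\alpha^2+4\beta)q .
\]
\end{itemize}
Order their $\K$-bases as $p,q,wp,wq,\dots$ and $p,q,s,wp,wq,ws,\dots$, numbering from $0$. Let $F^i$ be the span of the basis vectors from the $i$th on. Then $\theta$ sends each basis vector to the next one plus later terms. The subquotients $F^i/F^j$, with $i\le1$ for $\cD$ and $i\le2$ for $\cE$, have as types all segments of the two periodic sequences. The periods $2$ and $3$ are suggested by the loop modules of Chari and Pressley \cite{CP86} built on $V_1^{\otimes2}$ and $V_1^{\otimes3}$, although we will not use this connection.

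The following table lists types $(a_0,\dots,a_l)$ with $l\ge1$. In rows 1--7, $\theta v_i=v_{i+1}$, with $v_{l+1}=0$, except as indicated. In rows 3--5, $a,b\ge1$ and $|a-b|=2$.
\[
\begin{array}{c|l|c|l}
&\text{type}&r&\text{normal form}\\ \hline
1&(a,a,\dots,a),\ a\ge1&l&\\
2&(a,a+2,\dots,a+2l),\ a\ge0&1&\\
3&(a,b,b)&2&\\
4&(a,b,a)&2&\theta v_0=v_1+c_1v_2\\
5&(a,b,b,a)&3&\theta v_0=v_1+c_1v_3,\ \ \theta v_1=v_2+c_2v_3\\
6&(0,2,4,2)&3&\theta v_1=v_2+c_1v_3\\
7&(0,2,4,2,0)&3&\theta v_1=v_2+c_1v_3+c_2v_4\\
8&\text{segment of }2,0,2,0,\dots&l\text{ or }l-1&\text{subquotient of }\cD(\alpha)\\
9&\text{segment of }3,1,1,3,1,1,\dots&l&\text{subquotient of }\cE(\alpha,\beta)
\end{array}
\]
In each row, $r$ is the largest $j-i$ with $a_i\sim a_j$. In row 8, it equals $l-1$ exactly when $a_0=a_l=0$. The \emph{parameters} are as follows.
\begin{itemize}
\item In rows 1--7, they are the $c_i$ shown.
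\item In row 8, let $2$ occur $n$ times. The parameters are $\alpha_1,\dots,\alpha_{n-1}$.
\item In row 9, let $3$ occur $n$ times; we require $n\ge1$. The parameters are $\alpha_k$ and $\beta_k$ for $1\le k<n$, together with $\beta_n$ if the type begins and ends with $1$, and also $\alpha_n$ if it begins and ends with $1,1$.
\end{itemize}
All other coefficients of $\alpha$ and $\beta$ are set to zero. Let $\nu$ be the number of parameters, and let $M(c)$ be the normal form with parameters $c\in\K^\nu$. A few short types occur in two rows, and either row may be used for them.

Two further families are defined directly for $m$ derivations. Let $I$ be curvilinear of colength $n\ge2$, and put $B=R/I$. Fix, for each $I$, a linear form $\res\colon B\to\K$ that is non-zero on the minimal ideal. Then the pairing $\res(bb')$ is non-degenerate. Call $u\in B^m$ \emph{unimodular} if one of its coordinates is a unit, and let
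\[
D_u\colon R\to B,\qquad D_u\varphi=\sum_iu_i\frac{\partial\varphi}{\partial t_i}.
\]
Define $P(I,u)=\K v\oplus(\g\otimes B)\oplus\K v'$ by $(X\otimes\varphi)v'=0$ and
\begin{align*}
(X\otimes\varphi)v&=X\otimes D_u\varphi,\\
(X\otimes\varphi)(Y\otimes b)&=[X,Y]\otimes\varphi b+\tr(XY)\res(bD_u\varphi)\,v' .
\end{align*}
Finally, set $Q(I,u)=P(I,u)/\K v'$.

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $\K$ be any field of characteristic zero with $m\ge1$ commuting derivations. A sequence $(a_0,\dots,a_l)$ with $l\ge1$ is the type of a uniserial differential representation of $\SL_2$ if and only if it, or its reverse, is in the table or is one of
\[
(0,2,\dots,2),\qquad(0,2,\dots,2,0),\qquad\text{with $2$ occurring $n\ge2$ times.}
\]
The modules of these types are the following, and reversed types are obtained by duality.
\begin{enumerate}
\item Fix a type in the table. For each curvilinear ideal $I$ of colength $r+1$, fix a surjection $\gamma_I\colon R\to\K[t]/(t^{r+1})$ with kernel $I$. Then every uniserial module of this type is isomorphic to $\gamma_I^*M(c)$ for exactly one pair $(I,c)$, $c\in\K^\nu$. All these modules have order $r$.
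\item The uniserial modules of type $(0,2,\dots,2)$ are the $Q(I,u)$, with $I$ curvilinear of colength $n$ and $u$ unimodular. Moreover, $Q(I,u)\cong Q(I',u')$ if and only if $I=I'$ and $u'\in(R/I)^\times u$.
\item The uniserial modules of type $(0,2,\dots,2,0)$ are the $P(I,u)$, with the same $I$ and $u$. Moreover, $P(I,u)\cong P(I',u')$ if and only if $I=I'$ and $u'\in\K^\times u$.
\end{enumerate}
\end{theorem}
\begin{proof}
The argument has four steps, carried out in the lemmas below.
\begin{enumerate}
\item[(a)] No other types occur (Lemma~\ref{lem:types}).
\item[(b)] For $m=1$, the $M(c)$ represent the uniserial modules of a type in the table without repetition (Lemmas~\ref{lem:short} and~\ref{lem:E}).
\item[(c)] For any $m$, the annihilator of a uniserial module of such a type is $\g\otimes I$, with $I$ curvilinear of colength $r+1$ (Lemma~\ref{lem:curve}).
\item[(d)] Statements (2) and (3) hold (Lemma~\ref{lem:exc}).
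\end{enumerate}
It remains to deduce (1). By (c) for $m=1$, each $M(c)$ has order $r$. So $\gamma_I^*M(c)$ is defined, is uniserial, and has annihilator $\g\otimes I$. Conversely, by (c), a uniserial module of the given type determines $I$, and it equals $\gamma_I^*M_0$ for a module $M_0$ that is unique up to isomorphism. Now apply (b) to $M_0$.
\end{proof}

\begin{lemma}\label{lem:types}
Up to reversal, the type of a uniserial module with $l\ge1$ is among those in Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
By Section~\ref{sec:bases}, we may assume that $m=1$. For $l\le2$, all sequences with $a_i\sim a_{i+1}$ are listed. Let $(a,b,c,d)=(a_i,\dots,a_{i+3})$. The coefficient of $v_{i+3}$ in \eqref{eq:cubic} applied to $v_i$ shows that
\[
a+d<4\qquad\text{or}\qquad\kappa(a,b,c)=\kappa(b,c,d).
\]
We solve the equation using \eqref{eq:kappa}. If $b=c$, then $b\ge1$ and the three values $\kappa(\cdot,b,b)$ are distinct, so $a=d$. If $c=b+2$, then $\kappa(a,b,c)\le0\le\kappa(b,c,d)$, with equalities only if $a=b-2$ and $d=c+2$. The case $c=b-2$ is the reverse of this one. Adding the cases with $a+d<4$, we find that, up to reversal, four consecutive terms form one of
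\[
\begin{gathered}
(a,b,b,a)\ \ (a\sim b,\ b\ge1),\qquad(a,a+2,a+4,a+6),\\
(0,2,0,2),\qquad(0,2,2,2),\qquad(0,2,4,2),\qquad(1,1,3,1).
\end{gathered}
\]
This settles $l=3$. For $l\ge4$, every triple of consecutive terms that avoids $a_0$ and $a_l$ both begins and ends an allowed quadruple. The triples with this property, and their possible neighbours, are as follows.
\begin{itemize}
\item $(b,b,b)$. A neighbour is $b$, or $0$ if $b=2$.
\item Progressions with difference $\pm2$ that do not contain $0$. The neighbours continue the progression.
\item $(2,4,2)$. Both neighbours are $0$.
\item $(0,2,0)$ and $(2,0,2)$. The neighbours continue the period $2$.
\item $(3,1,1)$, $(1,1,3)$ and $(1,3,1)$. The neighbours continue the period $3$.
\end{itemize}
The triples $(0,2,2)$, $(0,2,4)$ and their reverses do not have this property, so they occur only at the ends. Starting from $(a_1,a_2,a_3)$, we obtain the sequences in the theorem.
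\end{proof}

\begin{lemma}\label{lem:short}
Let $m=1$. In rows 1--8, every $M(c)$ is a uniserial $G$-module, and every uniserial module of the given type is isomorphic to exactly one $M(c)$.
\end{lemma}
\begin{proof}
In a basis satisfying \eqref{eq:basis}, the vector $\theta v_i-v_{i+1}$ is a combination of those $v_j$ with $j\ge i+2$, $a_j\sim a_i$ and $a_j\ne a_{i+1}$. In rows 1--7, these are exactly the terms in the table. Relation \eqref{eq:cubic} holds for all values of the parameters. In rows 1, 2 and 5, the non-zero products of three blocks have coefficient zero. In rows 3 and 4, there are no such products, and in rows 6 and 7, they all have $a+d<4$. In rows 4--7, the vector $v_0$ is unique up to a scalar factor and, possibly, the addition of a multiple of $v_l$. Neither change affects the $c_i$, so these are invariants.

In row 8, put $U=\theta_{20}$, $D=\theta_{02}$ and $Z=\theta_{22}$. By \eqref{eq:basis}, $U$ and $D$ shift the basis, so $UD$ is a nilpotent Jordan block on the $n$-dimensional space $N_2$. The only relation \eqref{eq:cubic} is the one with $a=d=2$, and it says $[Z,UD]=0$. As $Z$ is nilpotent, this means that $Z=\alpha(UD)$ with $\alpha\in wA$, unique modulo $w^n$. This describes precisely the subquotient of $\cD(\alpha)$, on which $UD$ acts as $w$.
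\end{proof}

\begin{lemma}\label{lem:E}
The statement of Lemma~\ref{lem:short} also holds in row 9.
\end{lemma}
\begin{proof}
Put $U=\theta_{31}$, $D=\theta_{13}$, $Z=\theta_{11}$ and $L=\theta_{33}$. Relations \eqref{eq:cubic} are
\begin{align}
UZ^2-2LUZ+L^2U+4UDU&=0,\label{E1}\\
Z^2D-2ZDL+DL^2+4DUD&=0,\label{E2}\\
[L,UD]&=0.\label{E3}
\end{align}
In $\cE(\alpha,\beta)$, we have $L=\alpha$, $UD=\beta$ and $(Z-\alpha)^2+4\beta=0$. So the relations hold, and the subquotients are uniserial $G$-modules.

\emph{The submodule generated by $N_3$.} Let $(N,\theta)$ be any uniserial module of the given type. By \eqref{eq:basis}, $W=UZD$ is a nilpotent Jordan block on the $n$-dimensional space $N_3$. Multiply \eqref{E2} by $U$ on the left and \eqref{E1} by $D$ on the right, and subtract. With \eqref{E3}, this gives $[L,W]=0$. The first of these products also shows that
\[
UZ^2D=2WL-UDL^2-4(UD)^2
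\]
commutes with $L$. Next multiply \eqref{E2} by $UZ$ on the left and \eqref{E1} by $ZD$ on the right, and subtract. This gives $[W,UD]=0$. Since $L$ and $UD$ are nilpotent,
\[
L=\alpha(W),\qquad UD=\beta(W),\qquad\alpha,\beta\in wA .
\]
The classes of $\alpha$ and $\beta$ modulo $w^n$ are invariants of the module. Write $\delta=\alpha^2+4\beta$.

Let $N^\circ$ be the submodule generated by $N_3$. For any $p'\in N_3\setminus WN_3$, put $q'=Dp'$ and $s'=ZDp'$. By \eqref{E2}, the map
\[
w^kp\mapsto W^kp',\qquad w^kq\mapsto DW^kp',\qquad w^ks\mapsto ZDW^kp'
\]
commutes with $\theta$. It identifies $N^\circ$ with a quotient $\cE(\alpha,\beta)/F^j$, and we use it to let $A$ act on $N^\circ$. If the type begins with $3$, then $N=N^\circ$ and we are done.

\emph{Normalizing the top vector.} Suppose that the type begins with $1$. We define when a vector $v\in N_1\setminus F^1$ is \emph{normalized}.

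Case I: the type begins with $1,3$. We require $Zv\in DN_3$. This can be arranged by subtracting an element of $DN_3$ from $v$, since $N^\circ_1=DN_3\oplus ZDN_3$. Put $v_*=v$.

Case II: the type begins with $1,1,3$. We require $Uv=0$. This can be arranged because $U$ maps $N_1\cap F^1$ onto $N_3$. Put $v_*=Zv$.

In both cases, take $p'=Uv_*$ and write $Zv_*=\lambda q'+\mu s'$ with $\lambda,\mu\in A$, where $\mu=0$ in Case I. The data $\alpha,\beta,\lambda,\mu$ determine the module. Apply \eqref{E1} to $v_*$ and, in Case II, also to $v$. After division by $w$, we obtain, modulo $w^{n-1}$,
\begin{equation}\label{eq:lm}
\lambda\equiv-\frac\delta w+\frac\beta w(2\alpha\lambda+\delta\mu),\qquad\qquad
\mu\equiv\frac{2\alpha}w-\frac\beta w\lambda\quad\text{(Case II)}.
\end{equation}
Since $w$ divides $\alpha$ and $\delta$, these congruences determine the coefficients $\lambda_k$ and $\mu_k$ of $w^k$ recursively for $k<n-1$:
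\begin{equation}\label{eq:tri}
\begin{aligned}
\lambda_k&=-4\beta_{k+1}+(\text{a polynomial in }\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k),\\
\mu_k&=2\alpha_{k+1}+(\text{a polynomial in }\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_{k+1})\quad\text{(Case II)}.
\end{aligned}
\end{equation}
We have $w^nq'=w^ns'=0$. Moreover, $w^{n-1}q'\ne0$ exactly when the type ends with $1$, and $w^{n-1}s'\ne0$ exactly when it ends with $1,1$. So the only remaining data are $\lambda_{n-1}$, if the type ends with $1$, and $\mu_{n-1}$, if we are in Case II and the type ends with $1,1$.

In the subquotients of $\cE(\alpha,\beta)$, the vector
\[
v=s-2\alpha q\quad\text{(Case I)},\qquad v=q-(\beta/w)s\quad\text{(Case II)}
\]
is normalized, however long the subquotient is. Passing to a longer one, we see that \eqref{eq:tri} then holds for $k=n-1$ too. Hence the remaining data correspond bijectively to the extra parameters $\beta_n$ and $\alpha_n$ of Section~\ref{sec:forms}. In particular, every module of the given type is isomorphic to some $M(c)$.

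\emph{Uniqueness.} It remains to check that, in $M(c)$, the data do not depend on the normalized vector. In Case I, $N_1=Av+Awq$, and an element of $Awq$ that $Z$ sends into $DN_3$ is killed by $Z$. In Case II, $N_1=Av+As$, and we need the elements of $As$ killed by $U$. In both cases, such elements lie in the socle $F^l$. So every normalized vector has the form $bv+v''$, where $b\in A$, $b(0)\ne0$ and $v''\in N_1\cap F^l$. It is the image of $v$ under an automorphism of $M(c)$, namely multiplication by $b$ plus a homomorphism from the top $F^0/F^1$ to the socle. Therefore it yields the same data as $v$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $m\ge1$, and let $M$ be uniserial of a type in the table. Then $I=\{\varphi\in\m\mid\theta^\varphi=0\}$ is a curvilinear ideal of colength $r+1$.
\end{lemma}
\begin{proof}
By \eqref{R1}, $I$ is an ideal. Choose $t$ and the basis as in Section~\ref{sec:bases}. Say that $\varphi\in\m$ has \emph{depth at least $k$} if $\theta^\varphi F^i\subset F^{i+k}$ for all $i$. In that case, let $\xi_i(\varphi)$, $0\le i\le l-k$, be the coefficient of $v_{i+k}$ in $\theta^\varphi v_i$. It vanishes unless $a_i\sim a_{i+k}$, so elements of depth at least $r+1$ lie in $I$. By \eqref{R1}, $t^k$ has depth at least $k$; denote its vector of coefficients by $\xi^k$. We will prove two claims for $1\le k\le r$:
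\begin{enumerate}
\item[(A)] $\xi^k\ne0$;
\item[(B)] the vectors $\xi(\varphi)$, for $\varphi$ of depth at least $k$, span a space of dimension at most one.
\end{enumerate}
Given these, we can subtract multiples of $t,t^2,\dots,t^r$ from any $\varphi\in\m$, raising the depth each time, until we reach $I$. Since $t^r\notin I$ and $t^{r+1}\in I$, it follows that $R/I\cong\K[t]/(t^{r+1})$.

We prove (A). We have $\xi^1_i=1$, and \eqref{R1} gives, for $a_i\sim a_{i+k+1}$,
\[
2\xi^{k+1}_i=\kappa(a_i,a_{i+k},a_{i+k+1})\,\xi^k_i+\kappa(a_i,a_{i+1},a_{i+k+1})\,\xi^k_{i+1}.
\]
In particular, it suffices to show that $\xi^r\ne0$. The recursion and \eqref{eq:kappa} give the following values.
\begin{itemize}
\item In row 1, $\xi^k_i=1$. In row 2, $r=1$.
\item In rows 3 and 4, $\xi^2_0=\kappa(a_0,a_1,a_2)\ne0$.
\item In row 5, $\xi^3_0=\kappa(a,b,a)\kappa(a,b,b)\ne0$.
\item In rows 6 and 7, $\xi^2_1=5$ and $\xi^3_0=5$.
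\item In row 8, $\xi^k_i=(-1)^{\lfloor k/2\rfloor}$ whenever $a_i\sim a_{i+k}$.
\item In row 9, $\xi^k_i=1$ if $k\not\equiv2\pmod3$. If $k\equiv2\pmod 3$, then $\xi^k_i=4$ when $(a_i,a_{i+1})=(1,3)$, and $\xi^k_i=-1/2$ otherwise.
\end{itemize}

We prove (B). Write $\xi_i=\xi_i(\varphi)$. Apply \eqref{R2} and \eqref{R3}, for the pair $t,\varphi$, to $v_i$ and take the coefficient of $v_{i+k+1}$. We obtain
\begin{align*}
\xi_i&=\xi_{i+1}&&\text{if }a_i+a_{i+k+1}\ge4,\\
\tau(a_i,a_{i+k})\,\xi_i&=\tau(a_i,a_{i+1})\,\xi_{i+1}&&\text{if }a_i=a_{i+k+1}.
\end{align*}
All $a_j$ have the same parity. So $\xi_i$ determines $\xi_{i+1}$ unless $\{a_i,a_{i+k+1}\}=\{0,2\}$. This exception occurs only in rows 6--8, with $k$ even. In rows 6 and 7, it forces $k=2$, and then only $\xi_1$ can be non-zero. In row 8, $\xi_i=0$ whenever $a_i=0$. For $a_i=2$, apply \eqref{R2}, for the pair $t^2,\varphi$, to $v_i$. The coefficient of $v_{i+k+2}$ gives $\xi_i=\xi_{i+2}$, because $\xi^2_i=\xi^2_{i+k}=-1$. This proves (B).
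\end{proof}

\begin{lemma}\label{lem:exc}
Statements (2) and (3) of Theorem~\ref{thm:main} hold.
\end{lemma}
\begin{proof}
Consider the type $(0,2,\dots,2,0)$. Let $v$ and $v'$ be the first and last basis vectors, so that $N_0=\K v\oplus\K v'$. The non-zero blocks of $\theta^\varphi$ are given by $Z(\varphi)\in\End N_2$, $U(\varphi)=\theta^\varphi v\in N_2$ and $U'(\varphi)\in N_2^*$, where $\theta^\varphi_{02}=U'(\varphi)v'$. Put $Z(1)=1$ and $U(1)=U'(1)=0$. Since $\kappa(2,2,2)=1$ and $\kappa(0,2,2)=2$, the relations of Proposition~\ref{prop:rel} say exactly the following:
\begin{itemize}
\item $Z$ makes $N_2$ an $R$-module;
\item $U\colon R\to N_2$ and $U'\colon R\to N_2^*$ are derivations;
\item $U'(\varphi)U(\psi)=U'(\psi)U(\varphi)$ for all $\varphi,\psi$.
\end{itemize}
A uniserial $R$-module of dimension $n$ is isomorphic to $B=R/I$, where $I$ is its annihilator, and $I$ is curvilinear of colength $n$. Identify $N_2$ with $B$, and $N_2^*$ with $B$ by means of $\res$. Then $U=D_u$ and $U'=D_{u'}$ with $u,u'\in B^m$. By Section~\ref{sec:bases}, the module is uniserial if and only if $u$ and $u'$ are unimodular. An isomorphism acts on $N_2$ by a unit $b\in B$, and on the top and the socle by scalars. So the equivalence on pairs is
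\begin{equation}\label{eq:equiv}
(u,u')\mapsto(\lambda bu,\ \mu b^{-1}u'),\qquad\lambda,\mu\in\K^\times,\ b\in B^\times .
\end{equation}
For the type $(0,2,\dots,2)$, the same discussion applies without $v'$ and $u'$, and it proves (2).

Put $\omega_{ij}=u_iu'_j-u_ju'_i$. The third condition above reads
\[
\res\Bigl(\sum_{i,j}\omega_{ij}\frac{\partial\varphi}{\partial t_i}\frac{\partial\psi}{\partial t_j}\Bigr)=0\qquad\text{for all }\varphi,\psi\in R.
\]
Renumber the variables so that $t_1$ generates $B$. Taking $\varphi=t_1^{k+1}$ and $\psi=t_j$ for all $k\ge0$ gives $\omega_{1j}=0$. Taking $\varphi=t_1^kt_i$ and $\psi=t_j$ then gives $\omega_{ij}=0$. Thus the condition is equivalent to $u'\in B^\times u$.

Every unit of $B$ is a scalar times a square. By \eqref{eq:equiv}, we may therefore assume that $u'=u$. After identifying $V_2$ with $\g$ and rescaling $v$ and $v'$, this is the module $P(I,u)$. A transformation \eqref{eq:equiv} preserves the equality $u'=u$ only if $b^2\in\K$, which forces $b\in\K$. This proves (3).
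\end{proof}

\subsection{Examples}
\begin{example}\label{ex:two}
Let $l=1$. Then $r=1$ and $\nu=0$, so the non-split extensions with given top $V_a$ and socle $V_b$, where $a\sim b$, are parameterized by $\mathbb P^{m-1}(\K)$. For $m=1$, the types $(d,d)$, $(d-2,d)$ and $(d,d-2)$ give the modules $U_d$, $W_d$ and $W_d^\vee$ of \cite{MO}. The five-dimensional example of \cite[Section~4.4]{MO} is the unique module of type $(0,2,0)$. For $m=1$, the types of order one are $(a,a)$, the progressions and $(0,2,0)$, in agreement with \cite{CS}.
\end{example}

\begin{example}
Let $m=1$, $a\ge1$ and $|a-b|=2$. Let $\rho_a$ be the representation on $V_a$, and put $\Lambda=g'g^{-1}$. Then $\log(\hat gg^{-1})=\Lambda t+\Lambda't^2/2+\cdots$. By \eqref{eq:exp}, the uniserial modules of type $(a,b,a)$ are
\[
g\mapsto
\begin{pmatrix}
1&T_{ab}(\Lambda)&T_{aa}\bigl(c\Lambda+\frac{\kappa(a,b,a)}2\Lambda'\bigr)+\frac12T_{ab}(\Lambda)T_{ba}(\Lambda)\\
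0&1&T_{ba}(\Lambda)\\
0&0&1
\end{pmatrix}
\begin{pmatrix}\rho_a(g)&&\\&\rho_b(g)&\\&&\rho_a(g)\end{pmatrix}.
\]
They are pairwise non-isomorphic for $c\in\K$. For $(a,b)=(2,0)$, this is a continuous family in dimension $7$.
\end{example}

The last two examples concern modules that need not be uniserial. We give them for $m=1$; they pull back to any $m$.

\begin{example}\label{ex:wild}
The classification of all $G$-modules contains that of pairs $(X,Y)$ of $n\times n$ matrices up to simultaneous conjugation. (Wildness for Lie algebras such as $\mathfrak{sl}_2\ltimes V_2$ is known \cite{Mak}.) For $a\in\{1,3,5\}$, let $N_a=N_a'\oplus N_a''$, with both summands equal to $\K^n$. Let $\theta$ kill each $N_a''$. For $a\sim b$, let $\theta_{ba}\colon N_a'\to N_b''$ be the identity, except that $\theta_{11}=X$ and $\theta_{55}=Y$. All products of two blocks vanish, so Proposition~\ref{prop:cubic} gives a $G$-module.

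An isomorphism between two such modules preserves the sum $\bigoplus N_a''$ of the images of the blocks. So it induces six matrices, on the $N_a''$ and the $N_a/N_a''$. The five identity blocks force these matrices to be equal, and their common value conjugates one pair $(X,Y)$ to the other. Conversely, conjugate pairs give isomorphic modules.
\end{example}

\begin{example}
The class $\Rep_0G$ of \cite{MO} consists of the modules with a unique minimal and a unique maximal submodule. It is far larger than the uniserial class: every finite-dimensional local Gorenstein $\K$-algebra $B$ with residue field $\K$ is the endomorphism ring of one of its members.

To see this, we use the global Weyl modules of Chari and Pressley \cite{CP01} in the following concrete form. For some $d\ge1$, write $B=S/J$, where $S$ is the ring of symmetric polynomials in $y_1,\dots,y_d$ and $J$ is primary to the ideal of polynomials without constant term. Let $X\otimes t^k$ act on
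\[
H=\bigl(V_1^{\otimes d}\otimes\K[y_1,\dots,y_d]\bigr)^{\mathfrak S_d}
\]
as $\sum_iX^{(i)}y_i^k$, where $X^{(i)}$ acts on the $i$th tensor factor. The action is $S$-linear. For large $k$, we have $y_i^k\in J\K[y_1,\dots,y_d]$, so $H/JH$ is a $G$-module. Its weight space of weight $d$ is $B$, on which the $h\otimes t^k$ act by the power sums. These generate $S$, so every submodule meets $B$ in an ideal.

Take the submodule generated by $B$, and let $M$ be its quotient by the largest submodule that meets $B$ trivially. Every proper submodule of $M$ meets $B$ inside the maximal ideal, and every non-zero submodule contains the unique minimal ideal of $B$. Hence $M\in\Rep_0G$. An endomorphism of $M$ is determined by the image of $1\in B$, and $S$ acts on $M$ by endomorphisms. Thus $\End M=B$.
\end{example}

\end{document}
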